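\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\we}{\wedge^\bullet}
\newcommand{\jump}{\Big|_{\infty-0}}

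\begin{document}

\title{Hecke relations on surfaces via tautological integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\c{t}'s theorem that the Hecke operators on the
$K$--theory of moduli of stable sheaves on a surface satisfy an off-diagonal form
of the Ding-Iohara-Miki relations. The two orders of a product of Hecke operators
differ only along a small locus, and we show that tautological integrals determine
the difference there. The proof works over the integers, for possibly singular
moduli spaces, and does not resolve or blow up any correspondence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $S$ be a smooth projective surface over an algebraically closed field of
characteristic 0, denoted by $\BC$. Choose an ample divisor $H$, a rank $r \geq 1$
and a class $c_1 \in H^2(S,\BZ)$, subject only to:
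$$
\textbf{Assumption A:} \qquad \gcd(r, c_1 \cdot H) = 1
$$
Then stability, semistability and slope stability coincide. The moduli space $M$ of
stable sheaves with these invariants is a disjoint union, indexed by $c_2$, of
possibly singular projective schemes (\cite{HL}). A universal sheaf on $M \times S$
involves a choice, so we first work on the derived moduli stack $\CM$, whose
universal sheaf $\CU$ is canonical. On Grothendieck groups of coherent sheaves,
summed over $c_2$, this merely adjoins a variable (Subsection \ref{sub:t}):
$$
K_\CM = K_M[t^{\pm 1}]
$$

The \textbf{Hecke correspondence} $\fZ$ parametrizes stable sheaves
$\CF' \subset \CF$ whose quotient is a line $\CL$ supported at a point $x \in S$.
Let $p_1, p_2 : \fZ \to \CM$ remember $\CF$ and $\CF'$ respectively, and let
$p_{1S}, p_{2S} : \fZ \to \CM \times S$ also remember $x$. Put $q = [\CK_S]$ and
$\delta(z) = \sum_{n \in \BZ} z^n$. Negu\c{t} (\cite{N1}) introduced the following
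series of operators $K_\CM \to K_{\CM \times S}$:
\begin{align*}
e(z) &= p_{2S*} \left( \delta\left(\frac \CL z\right) \cdot p_1^* \right) \\
f(z) &= \frac{\det \CU}{(-z)^r q^{r-1}} \cdot
        p_{1S*} \left( \delta\left(\frac \CL z\right) \cdot p_2^* \right) \\
h^\pm(z) &= \text{multiplication by } h(z) = \we\left( \frac{\CU(q^{-1}-1)}z \right),
        \text{ expanded in } z^{\mp 1}
\end{align*}
They descend from the cohomological operators of \cite{Ba, G, Nak}, and from the
$K$--theoretic ones of \cite{FT, SV} for the affine plane. Let $\Delta$ be the
diagonal of $S \times S$, and set:
$$
\zeta(x) = \we(-x \cdot \CO_\Delta)
$$
Our purpose is to give a short proof of the main theorem of \cite{N1}.

\begin{theorem}
\label{thm:main}
The following identities of operators $K_\CM \to K_{\CM \times S \times S}$ hold:
\begin{align}
\zeta\left(\frac wz\right) e(z)e(w) &= \zeta\left(\frac zw\right) e(w)e(z)
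   \label{eqn:ee} \\
\zeta\left(\frac wz\right) e(z)h^\pm(w) &= \zeta\left(\frac zw\right) h^\pm(w)e(z)
   \label{eqn:eh} \\
[e(z),f(w)] &= \delta\left(\frac zw\right)
   \Delta_*\left( \frac{h^+(z)-h^-(w)}{1-q^{-1}} \right) \label{eqn:ef}
\end{align}
So do \eqref{eqn:ee} and \eqref{eqn:eh} with $f$ in place of $e$ and all products
reversed. On the diagonal, \eqref{eqn:ee}--\eqref{eqn:ef} restrict to the
Ding-Iohara-Miki relations \eqref{eqn:dim 1}--\eqref{eqn:dim 3}, whose parameters
are the Chern roots of $\Omega^1_S$.

The same statements hold on $K_M$, for the operators defined as in \cite{N1} by
universal sheaves on $M \times S$ that are compatible along $\fZ$.
\end{theorem}

The variable $z$ always goes with the first copy of $S$, and $w$ with the second.
Relation \eqref{eqn:ee} is read after multiplying by a Laurent polynomial $P(z,w)$
over $K_{S \times S}$ that clears the denominators on both sides. A particular cubic
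is used in \cite{N1}, but we allow any such $P$. In \eqref{eqn:eh}, both sides are
expanded in $w^{\mp 1}$. In \eqref{eqn:ef}, one divides by $1-q^{-1}$ while $q$ is an
indeterminate, and specializes afterwards. The passage from $K_\CM$ to $K_M$ is the
substitution $t=1$. Compatible universal sheaves need not exist in higher rank,
which is our reason for keeping $t$ (Remark \ref{rem:twist}).

\subsection{}

In \cite{N1}, relation \eqref{eqn:ee} is proved by constructing a space of quadruples
of sheaves which dominates both orders of composition. Under an extra hypothesis
that makes $M$ smooth, the geometry of this space is developed in \cite{N2, Z} in
order to categorify \eqref{eqn:ee} and \eqref{eqn:ef}, and it is used again in
\cite{P} in cohomology. There is also a much easier argument in \cite{N1}, by pushing
forward along projective bundles, but it only proves the relations on tautological
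classes. We show that a computation of this easy kind suffices in general.

\begin{itemize}
\item For \eqref{eqn:ee}, we replace $\CU$ by a vector bundle $V$ that surjects onto
it. The difference of the two sides then lives on the punctual Quot scheme of
length 2 quotients of $V$. A one-line identity for divided differences shows that
tautological integrals detect all classes there (Lemma \ref{lem:detect}).

\item For \eqref{eqn:ef}, the commutator lives on the locus where the final sheaf
equals the initial one. Hence we may push it to the source of the correspondence
instead of its target, and this is again a tautological integral.
\end{itemize}

The first argument is the main new point. Its closest relative known to us is in
\cite{MMSV}, where the cohomological Hall algebra of points is computed over
$\mathbb{Q}$ from its action on tautological classes. In the second argument, the use
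of excision and the rational function that appears are from \cite{N1} (see also
\cite{T}). The commutator is identified there by evaluating it on the unit class,
whereas pushing to the source treats any class on a singular $M$. Propositions
\ref{prop:hecke}, \ref{prop:eh}, \ref{prop:push} and \ref{prop:zeta} are also due to
\cite{N1}, and we include proofs of all four. For the first we follow the functorial
approach of Jiang (\cite{J}), for the next two we follow \cite{N1}, and for the last
we replace deformation to the normal cone by a direct argument.

\subsection{}
\label{sub:not}

We write $K_X$ for the Grothendieck group of coherent sheaves on a derived stack $X$.
It is a module over $R_X$, the Grothendieck ring of vector bundles on the classical
truncation $X_\cl$. We use the following standard facts (\cite{K}, Sections 1 and 3).

\begin{itemize}
\item We have $K_X = K_{X_\cl}$. Proper representable maps have push-forwards, and
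quasi-smooth maps have pull-backs. These satisfy the projection formula, and base
change in derived fiber squares.

\item Consequently, the pull-back $s^!$ to the derived zero locus of a section $s$ of
a vector bundle may be computed on $X_\cl$, and commutes with proper push-forwards.

\item Excision: a class that vanishes on an open substack is pushed forward from the
complement.
\end{itemize}

For a vector bundle $V$, put $\we(xV) = \sum_i (-x)^i [\wedge^i V]$, and extend this
multiplicatively to $R_X$. The result is a quotient of polynomials whose extreme
coefficients are units, so it can be expanded both at $\infty$ and at $0$. Given such
a function $A(z)$, we denote these expansions by $A^+$ and $A^-$ respectively, and
write:
$$
A(z) \jump = A^+(z) - A^-(z)
$$
We will freely use that $\delta(\CL/z) G(\CL) = \delta(\CL/z) G(z)$ for Laurent
polynomials $G$. A subscript, as in $\CU_1$ or $q_2$, selects a factor of $S \times S$.

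\section{Geometry of Hecke modifications}

\subsection{}
\label{sub:complexes}

Call a complex \textbf{two-term} if it is locally of the form $[W \to V]$, with vector
bundles in degrees $-1$ and $0$. A map out of such a complex is called surjective if
it is surjective on $H^0$. For a two-term complex $E$ on $X$, the
\textbf{projectivization} $\BP(E) \to X$ is the derived stack of surjections from $E$
to a line bundle $\CO(1)$. A map out of $[W \to V]$ is a map out of $V$ together with
a null-homotopy on $W$. Therefore $\BP(E)$ is the derived zero locus of
$W \to \CO(1)$ in $\BP(V)$, and it is proper and quasi-smooth over $X$.

A family of sheaves over a derived scheme $T$ means a perfect complex on $T \times S$
whose restrictions to the geometric points of $T$ are sheaves. Families of stable
sheaves are the $T$--points of $\CM$, which is an open substack of the stack of
perfect complexes of \cite{TV}. Over a quasi-compact base, any family $\CF$ of
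torsion-free sheaves has a global presentation $[W \to V]$. Indeed, take
$V = \pr^*\pr_*(\CF(mH))(-mH)$ for $m \gg 0$, where $\pr$ is the projection along $S$.
The fiber $W$ of $V \to \CF$ is a vector bundle, because torsion-free sheaves on $S$
have projective dimension at most 1.

Given $x : T \to S$, let $\CO_x$ be the structure sheaf of its graph. It is a pull-back
of $\CO_\Delta$. On $T \times S$, the involution:
$$
\BD E = E^\vee \otimes \CK_S[1]
$$
preserves two-term complexes, and Grothendieck duality for $\Delta$ gives
$\BD \CO_x = \CO_x[-1]$.

\begin{lemma}
\label{lem:stable}
Let $\CF$ be a family of stable sheaves, and $Q$ a family of finite length sheaves.
A map $\CF \to Q$ is surjective if and only if its fiber is a family of stable sheaves.
A map $\BD\CF \to Q$ is surjective if and only if $\BD$ of its fiber is such a family.
\end{lemma}

\begin{proof}
We may assume that the base is a geometric point. Since $Q$ has projective dimension
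at most 2, the fiber $E$ has Tor-amplitude in $[-1,1]$, and $H^1(E)$ is the cokernel
of the given map on $H^0$. So the map is surjective if and only if $E$ is two-term.
This proves the ``if'' statements.

Conversely, if the map is surjective, then $E$ (respectively $\BD E$) is two-term and
agrees with $\CF$ outside a finite set. Its $H^{-1}$ is a finitely supported subsheaf
of a vector bundle, hence zero. Its $H^0$ then has projective dimension at most 1, so
it has no finite length subsheaves and is torsion-free. Finally, rank, $c_1$ and slope
stability do not see finite subsets of $S$.
\end{proof}

As a derived stack, $\fZ$ classifies a point $x$, a line bundle $\CL$, and a fiber
sequence:
\begin{equation}
\label{eqn:ses}
\CF' \longrightarrow \CF \longrightarrow \CL \otimes \CO_x
\end{equation}
in which $\CF$ and $\CF'$ are families of stable sheaves. Since $\CO_\Delta$ has rank 0
and trivial determinant, $\det \CF$ and $\det \CF'$ have the same class.

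\begin{proposition}
\label{prop:hecke}
The map $p_{1S}$ identifies $\fZ$ with $\BP(\CU)$, so that $\CO(1) = \CL$. The map
$p_{2S}$ identifies $\fZ$ with $\BP(\BD\CU)$, so that $\CO(1) = \CL^{-1}$.
\end{proposition}

\begin{proof}
By adjunction, a point of $\BP(\CU)$ over $(\CF,x)$ is a surjection
$\CF \to \CL \otimes \CO_x$. By Lemma \ref{lem:stable}, this is the same as a sequence
\eqref{eqn:ses}. Applying $\BD$ and rotating turns \eqref{eqn:ses} into the equivalent
datum $\BD\CF \to \BD\CF' \to \CL^{-1} \otimes \CO_x$, and the same argument gives the
second statement.
\end{proof}

Thus each of $p_1^*$ and $p_2^*$ is a smooth pull-back followed by restriction to a
derived zero locus, which is how these maps are defined in \cite{N1}.

\subsection{}
\label{sub:t}

For $\beta \in K_S$, consider the line bundle
$\lambda(\beta) = \det \pr_*(\CU \otimes \beta)$ on $\CM_\cl$. The scalar automorphisms
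of $\CF$ act on it with weight $\chi(\CF \otimes \beta)$, and \eqref{eqn:ses} gives:
\begin{equation}
\label{eqn:det}
p_1^*\lambda(\beta) \cong p_2^*\lambda(\beta) \otimes \CL^{\rk \beta}
   \otimes x^*\det\beta
\end{equation}
The class of a point has weight $r$, and $1 - [\CO(-H)]$ has weight congruent to
$c_1 \cdot H$ modulo $r$. By Assumption A, some integer combination $\beta$ of these
two rank 0 classes has weight 1. We fix it, and put:
$$
t = \lambda(\beta), \qquad N = \det\beta \in \mathrm{Pic}(S)
$$
Stable sheaves are simple, so $\CM_\cl \to M$ is a $\BC^*$--gerbe, and $t$ splits it:
\begin{equation}
\label{eqn:split}
\CM_\cl \cong M \times B\BC^*, \qquad \CF \mapsto ([\CF], t(\CF))
\end{equation}
In the same way, each stack over $\CM$ that appears below has truncation
$Y \times B\BC^*$, with $Y$ quasi-projective for fixed $c_2$, and so its $K$--group is
$K_Y[t^{\pm 1}]$. The maps along which we push forward are proper on the schemes $Y$
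and bijective on automorphism groups. They are therefore proper and representable.

\section{$K$-theory of Hecke modifications}

\subsection{}

Throughout this Section we fix $c_2$ and a class $\alpha$ in the corresponding summand
of $K_\CM$. We also write $\alpha$ for its pull-backs. We will use two formulas that
are proved in the Appendix. The first, for the projection $\pi$ of $\BP(E)$, is:
\begin{equation}
\label{eqn:push}
\pi_*\left( \delta\left(\frac{\CO(1)}z\right) \cdot \pi^*\gamma \right)
   = \we\left(-\frac Ez\right) \jump \cdot \gamma
\end{equation}
The second, in which $q$ may be either $q_1$ or $q_2$, is:
\begin{equation}
\label{eqn:zeta}
\zeta(x) = 1 + \frac{[\CO_\Delta] \cdot x}{(1-x)(1-qx)},
\qquad \text{and hence} \qquad \zeta\left(\frac 1{qx}\right) = \zeta(x)
\end{equation}

\begin{proposition}
\label{prop:ee}
Relation \eqref{eqn:ee} holds, and so does the reversed relation for $f$.
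\end{proposition}

We first set up the spaces needed for the proof. Given a two-term complex $E$ on
$\CM \times S$, let $\fZ_2(E) \to \CM \times S \times S$ classify line bundles
$\CL_1,\CL_2$, a fiber sequence and a surjection as follows:
\begin{equation}
\label{eqn:z2}
\CL_1 \otimes \CO_{x_1} \to Q \to \CL_2 \otimes \CO_{x_2},
\qquad E \twoheadrightarrow Q
\end{equation}
Equivalently, one chooses a surjection $E \to \CL_2 \otimes \CO_{x_2}$, with fiber $E'$,
and then a surjection $E' \to \CL_1 \otimes \CO_{x_1}$. Thus $\fZ_2(E)$ is the
projectivization of $E'$ over $\BP(E) \times S$, and:
\begin{equation}
\label{eqn:class}
[E'] = [E_1] - \CL_2 [\CO_\Delta]
\end{equation}
Define $\fZ_2'(E)$ by exchanging the indices 1 and 2 in \eqref{eqn:z2}.

Now let $C = [W \to V]$ be either $\CU$ or $\BD\CU$, with the global presentation of
Subsection \ref{sub:complexes} or its dual. Let $\Quot \to \CM_\cl$ be the classical
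relative Quot scheme of length 2 quotients $V \twoheadrightarrow Q$. Forgetting the
filtration of $Q$ defines proper maps on truncations:
$$
\fZ_2(V) \xrightarrow{\ \pi\ } \Quot \times S \times S \xleftarrow{\ \pi'\ } \fZ_2'(V)
$$
The rank 2 bundle $\CQ = \pr_* Q$ pulls back to the class $\CL_1 + \CL_2$ under both.
Write $\Psi(\CQ)$ for the value of a symmetric Laurent polynomial $\Psi(z,w)$ on the
Chern roots of $\CQ$. The \textbf{punctual locus} of $\Quot \times S \times S$ is the
closed set where $x_1 = x_2$ and $Q$ is supported at this point.

\begin{lemma}
\label{lem:detect}
Let $\theta \in K_{\Quot \times S \times S}$ vanish outside the punctual locus. If
$\Psi(\CQ) \cdot \theta$ pushes forward to zero on $\CM \times S \times S$ for every
symmetric $\Psi$, then $\theta = 0$.
\end{lemma}

\begin{proof}
All stacks in this proof are classical, and $\int$ denotes push-forward to
$X = \CM_\cl \times S$. Let $D \subset \fZ_2(V)$ be the locus $x_1 = x_2$. It is the
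projectivization, over $\BP(V)$, of the ordinary restriction $J$ of $V'$ to the graph
of $x_2$. Restricting $0 \to V' \to V \to \CL_2 \otimes \CO_{x_2} \to 0$ to this graph
yields:
$$
0 \longrightarrow \CL_2 \otimes \Omega^1_S \longrightarrow J
  \longrightarrow \mathrm{Ker}(V \to \CL_2) \longrightarrow 0
$$
So $J$ is a vector bundle, and $D$ is a tower of two projective bundles over $X$. It
contains the smaller tower $\Fl = \BP(\mathrm{Ker}(V \to \CL_2))$, on which $Q$ is a
rank 2 quotient of the fiber of $V$. Hence $\Fl$ maps to $\Quot \times S \times S$
through the Grassmann bundle $\Gr \to X$ of such quotients, and $\rho : \Fl \to \Gr$
is the projectivization of $\CQ$.

A finite length sheaf supported at a rational point has a composition series over
the same field. So every point of the punctual locus lifts to $D$ without extending
its residue field. By Proposition \ref{prop:standard}(a), $\theta$ is the push-forward
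of some $\eta \in K_D$. Consider the $R_X$--linear map:
$$
\phi : R_X[z^{\pm 1},w^{\pm 1}] \longrightarrow K_X, \qquad
\phi(G) = \int_D G(\CL_1,\CL_2) \cdot \eta
$$
By hypothesis, $\phi$ kills all symmetric $G$. If $v(z) = z^{\rk V} \we(V/z)$, then
$v(\CL_2) = 0$, so $\phi$ also kills all multiples of $v(w)$. Now the divided
difference $\partial G = \frac{G(z,w)-G(w,z)}{z-w}$ is always symmetric, and it obeys
the Leibniz rule:
$$
\frac{v(z)-v(w)}{z-w} \cdot G = \partial\big(v(z)G\big) - v(w) \cdot \partial G
$$
Therefore $\phi$ factors through the ring:
$$
R_X[z^{\pm 1},w^{\pm 1}] \Big/ \left( v(w), \ \frac{v(z)-v(w)}{z-w} \right) = R_\Fl
$$
By Proposition \ref{prop:standard}(b) for $\Fl$, there is a class $\kappa \in K_\Fl$
with the same integrals as $\eta$. By the same Proposition for $D$, the class $\eta$
is the push-forward of $\kappa$. Thus $\theta$ is the push-forward of
$\gamma = \rho_*\kappa \in K_\Gr$.

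For any $G$, formula \eqref{eqn:push} and $\CL_1\CL_2 = \det\CQ$ show that
$\rho_* G(\CL_1,\CL_2) = \Psi(\CQ)$ for some symmetric $\Psi$. It follows that:
$$
\int_\Fl G(\CL_1,\CL_2) \cdot \rho^*\gamma = \int_\Gr \Psi(\CQ) \cdot \gamma
 = \phi(\Psi) = 0
$$
So $\rho^*\gamma = 0$ by Proposition \ref{prop:standard}(b), and
$\gamma = \rho_*\rho^*\gamma = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ee}]
Write $\xi = \delta(\CL_1/z)\delta(\CL_2/w) \cdot \alpha$ on any of the towers above.
We first prove the relation for $V$, by which we mean the vanishing of the series:
$$
\Theta = P\,\zeta\left(\frac wz\right) \cdot \pi_*\xi
       - P\,\zeta\left(\frac zw\right) \cdot \pi'_*\xi
$$
of classes on $\Quot \times S \times S$. Outside the punctual locus, both towers lie
over $x_1 \neq x_2$. There $\zeta = 1$ and the sequence in \eqref{eqn:z2} splits
canonically, so the two towers are isomorphic and $\Theta$ vanishes.

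Next, push the first term of $\Theta$ to $\CM \times S \times S$. By \eqref{eqn:class}
and two applications of \eqref{eqn:push}, the result is:
$$
P\,\zeta\left(\frac wz\right) \cdot \frac{\we(-V_1/z)}{\zeta(w/z)} \jump
  \cdot \we\left(-\frac{V_2}w\right) \jump \cdot \alpha
$$
where the first expansion is in $z$ and the second is in $w$. The Laurent polynomial
$P\,\zeta(w/z)$ may be moved inside the first expansion, which leaves:
$$
P \cdot \we\left(-\frac{V_1}z\right) \jump \cdot \we\left(-\frac{V_2}w\right) \jump
  \cdot \alpha
$$
The second term of $\Theta$ gives the same expression, so $\Theta$ pushes forward to
zero. So does $\Psi(\CQ) \cdot \Theta = \Psi(z,w) \cdot \Theta$. Applying Lemma
\ref{lem:detect} to each coefficient, we get $\Theta = 0$.

It remains to pass from $V$ to $C$. The composition $W \to V \to Q$ is a section $s$ of
the vector bundle $\pr_*(W^\vee \otimes Q)$, on $\Quot$ as well as on the two towers.
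A surjection $C \to Q$ is a surjection $V \to Q$ together with a null-homotopy of $s$.
Hence $\fZ_2(C)$ and $\fZ_2'(C)$ are the derived zero loci of $s$ in $\fZ_2(V)$ and
$\fZ_2'(V)$, and $s^!\Theta$ is given by the same formula as $\Theta$, with the towers
of $C$ in place of those of $V$. By Lemma \ref{lem:stable}, the classical zero locus of
$s$ in $\Quot$ maps to $\CM$, by taking the fiber of $C \to Q$ (or $\BD$ of it). Let us
push the identity $s^!\Theta = 0$ forward along this map.

By Proposition \ref{prop:hecke}, each tower of $C$ is the derived fiber product
$\fZ \times_\CM \fZ$, which computes a product of two Hecke operators by base change.
For $C = \CU$ we thus obtain \eqref{eqn:ee} applied to $\alpha$. For $C = \BD\CU$ we
obtain \eqref{eqn:ee} with $e(z)$ replaced by $f(1/z)$. Here the prefactors of $f$
contribute equally to both sides, because modifications preserve $\det\CU$. Inverting
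$z$ and $w$ gives the reversed relation.
\end{proof}

\begin{proposition}
\label{prop:eh}
Relation \eqref{eqn:eh} holds, and so does the reversed relation for $f$.
\end{proposition}

\begin{proof}
On $\fZ \times S$, sequence \eqref{eqn:ses} gives
$p_1^*\CU = p_2^*\CU + \CL[\CO_\Delta]$. By \eqref{eqn:zeta}, we get:
$$
\frac{p_1^* h(w)}{p_2^* h(w)} = \frac{\zeta(\CL/w)}{\zeta(\CL/qw)}
  = \frac{\zeta(\CL/w)}{\zeta(w/\CL)}
$$
Cross-multiply, expand in $w^{\mp 1}$, and multiply by $\delta(\CL/z)$, which replaces
$\CL$ by $z$. Reading the correspondence $\fZ$ in its two directions gives the two
relations.
\end{proof}

\begin{proposition}
\label{prop:ef}
Relation \eqref{eqn:ef} holds.
\end{proposition}

\begin{proof}
Consider the derived fiber products of two copies of $\fZ$:
$$
\fZ^+ = \{ \CF \subset_{x_2} \widetilde\CF \supset_{x_1} \CF'' \}, \qquad
\fZ^- = \{ \CF \supset_{x_1} \CF' \subset_{x_2} \CF'' \}
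$$
where the inclusion labeled $x_i$ has cofiber $\CL_i \otimes \CO_{x_i}$. On each of them
put:
$$
\xi = \frac{\det\CU_2}{(-w)^r q_2^{r-1}} \,
 \delta\left(\frac{\CL_1}z\right) \delta\left(\frac{\CL_2}w\right) \cdot \alpha
$$
with $\alpha$ and $\CU$ pulled back via $\CF$. By base change, $e(z)f(w)\alpha$ and
$f(w)e(z)\alpha$ are the push-forwards of $\xi$ from $\fZ^+$ and $\fZ^-$ respectively,
along the \textbf{target} map $(\CF'',x_1,x_2)$. We claim that their difference is
unchanged if we use the \textbf{source} map $(\CF,x_1,x_2)$ instead.

On truncations, both of these maps factor through:
$$
\pi^\pm = (\CF,[\CF''],x_1,x_2) : \fZ^\pm \longrightarrow
  X = \CM_\cl \times M \times S \times S
$$
Indeed, by \eqref{eqn:det} and \eqref{eqn:split}, for either sign $\CF''$ is recovered
from $[\CF'']$ and the line bundle
$t(\CF'') = t(\CF) \otimes x_1^*N^{-1} \otimes x_2^*N$. The resulting source and target
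maps $X \to \CM \times S \times S$ agree on the closed substack:
$$
X_0 = \big\{ [\CF] = [\CF''], \ x_1 = x_2 \big\}
$$
By excision, it therefore suffices to show that $\pi^+_*\xi - \pi^-_*\xi$ vanishes
outside $X_0$. This holds because, outside $X_0$, both $\fZ^+$ and $\fZ^-$ classify
homotopy cartesian (equivalently, cocartesian) squares of families of stable sheaves:
$$
\begin{CD}
\CF' @>{x_2}>> \CF'' \\
@V{x_1}VV @VV{x_1}V \\
\CF @>{x_2}>> \widetilde\CF
\end{CD}
$$
To see this, note that a point of $\fZ^\pm$ completes uniquely to such a square of
complexes, so we need only check that the new corner is stable. For $\fZ^+$, this corner
is the fiber of $\CF \to \widetilde\CF \to \CL_1 \otimes \CO_{x_1}$. By Lemma
\ref{lem:stable}, it is stable unless this composition vanishes at some geometric point.
At such a point the two length 1 quotients of $\widetilde\CF$ coincide, so $x_1 = x_2$
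and $\CF \cong \CF''$, and the point lies over $X_0$. For $\fZ^-$, apply $\BD$ and argue
in the same way with the two quotients of $\BD\CF'$. This proves the claim.

The source maps are towers of two projectivizations. Let:
$$
A(z) = \we\left(-\frac\CU z\right), \qquad B(w) = \we\left(\frac{\CU}{qw}\right)
$$
By Proposition \ref{prop:hecke} and \eqref{eqn:push}, pushing $\delta(\CL/z)$ along
$p_{1S}$ produces the factor $A^+ - A^-$. Pushing
$\frac{\det\CU}{(-w)^r q^{r-1}}\delta(\CL/w)$ along $p_{2S}$ produces $-q(B^+ - B^-)$.
For the latter, use \eqref{eqn:push} with $z = 1/w$, which exchanges the two
expansions, and the identity:
$$
\we(-w \cdot \BD\CU) = \we(qw \cdot \CU^\vee) = \frac{(-qw)^r}{\det\CU} \, B(w)
$$
On $\fZ^+$ we have $[\widetilde\CF] = [\CF] + \CL_2[\CO_{x_2}]$, which multiplies $A_1(z)$
by $\zeta(w/z)$. On $\fZ^-$ we have $[\CF'] = [\CF] - \CL_1[\CO_{x_1}]$, which multiplies
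$B_2(w)$ by $\zeta(z/qw) = \zeta(w/z)$. Let $\zeta^+$ and $\zeta^-$ be the expansions of
$\zeta(w/z)$ in powers of $w/z$ and of $z/w$, respectively. The push-forwards of $\xi$
to the source are then:
\begin{align*}
\text{from } \fZ^+ : & \qquad
  -q_2 \, (A_1^+\zeta^+ - A_1^-\zeta^-)(B_2^+ - B_2^-) \cdot \alpha \\
\text{from } \fZ^- : & \qquad
  -q_2 \, (A_1^+ - A_1^-)(B_2^+\zeta^- - B_2^-\zeta^+) \cdot \alpha
\end{align*}
In each of the eight triple products, every coefficient is a finite sum. The terms
containing $A_1^+B_2^-$ or $A_1^-B_2^+$ cancel in the difference, so:
$$
[e(z),f(w)]\,\alpha = -q_2 \, (\zeta^+ - \zeta^-)(A_1^+B_2^+ - A_1^-B_2^-) \cdot \alpha
$$
Taking partial fractions in \eqref{eqn:zeta}, we see that this equals:
$$
\Delta_*\left[ \frac{\delta(w/z) - \delta(qw/z)}{1-q^{-1}}
  \Big( A^+(z)B^+(w) - A^-(z)B^-(w) \Big) \cdot \alpha \right]
$$
where we may compute inside the bracket with $q$ as an indeterminate. The second delta
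function contributes nothing, since $A(qw)B(w) = 1$. The first one gives
\eqref{eqn:ef}, since $A(z)B(z) = h(z)$.
\end{proof}

\subsection{}

We can now finish the proof of Theorem \ref{thm:main}. Let $a,b$ be the Chern roots of
$\Omega^1_S$, so that $q = ab$. Then $\Delta^*[\CO_\Delta] = (1-a)(1-b)$, the operator
$\Delta^*\Delta_*$ is multiplication by this class, and:
$$
\Delta^*\zeta(x) = \frac{(1-ax)(1-bx)}{(1-x)(1-qx)}
$$
By \eqref{eqn:zeta}, we may take $P = (z-w)(zq_1-w)(z-wq_2)$, as in \cite{N1}. Applying
$\Delta^*$ to \eqref{eqn:ee}--\eqref{eqn:ef}, and dividing the first by the unit $q$,
gives the relations of \cite{DI, Mi}:
\begin{gather}
(z-wa)(z-wb)\left(z-\tfrac wq\right) e(z)e(w)
 = \left(z-\tfrac wa\right)\left(z-\tfrac wb\right)(z-wq)\, e(w)e(z)
 \label{eqn:dim 1} \\
\frac{(z-wa)(z-wb)}{(z-w)(z-wq)}\, e(z)h^\pm(w)
 = \frac{(za-w)(zb-w)}{(z-w)(zq-w)}\, h^\pm(w)e(z) \label{eqn:dim 2} \\
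[e(z),f(w)] = \delta\left(\frac zw\right)(1-a)(1-b)\,
 \frac{h^+(z)-h^-(w)}{1-q^{-1}} \label{eqn:dim 3}
\end{gather}

Finally, any universal sheaf on $M \times S$ is the descent of $\CU \otimes t^{-1}$ for
some line bundle $t$ of weight 1, not necessarily the one fixed in Subsection
\ref{sub:t}. For any such $t$ we have $K_{\CM \times S^k} = K_{M \times S^k}[t^{\pm 1}]$.
The operators of \cite{N1} are defined using universal sheaves which are
\textbf{compatible}, in the sense that they fit into the sequence \eqref{eqn:ses}. This
means that $p_1^*t \cong p_2^*t$, so $e(z)$, $f(z)$ and $h^\pm(z)$ commute with $t$. Our
$\CU$ and $\CL$ are $t$ times those of \cite{N1}. Setting $t = 1$ therefore yields the
operators of \cite{N1} on $K_M$, together with all the relations above. \qed

\begin{remark}
\label{rem:twist}
If $r=1$, then $t = \lambda(\CO_{\mathrm{pt}})$ is a compatible choice. In higher rank,
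\eqref{eqn:det} shows that the determinantal choice in Subsection 5.9 of \cite{N1} is
compatible only up to the twist by $N$. For $S = \BP^2$ and $r \geq 2$, no choice removes
the twist. Indeed, by \cite{D} every line bundle on a component of $\CM_\cl$ is some
$\lambda(\beta)$. Restricting \eqref{eqn:det} to $\BP_S(\CF)$, for a stable vector bundle
$\CF$, shows that compatibility forces $\beta$ to be a multiple of a point, so its weight
is divisible by $r$.

The relations on $K_M[t^{\pm 1}]$ hold regardless. One can also always eliminate $t$
after inverting $r$. The unipotent class $\lambda(\CO_{\mathrm{pt}})t^{-r}$ then has a
unique unipotent $r$--th root $u$. By \eqref{eqn:det}, the operators commute with $tu$,
and setting $tu = 1$ gives the same relations on $K_M[1/r]$.
\end{remark}

\section{Appendix}

\subsection{}

We collect here the general statements in $K$--theory that were used above.

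\begin{proposition}
\label{prop:push}
Formula \eqref{eqn:push} holds for any complex $E = [W \to V]$ of vector bundles on $X$,
and any $\gamma \in K_X$.
\end{proposition}

\begin{proof}
Suppose first that $W = 0$, and let $n = \rk V$. By Exercise III.8.4 of \cite{H}, the
class $\pi_*\CO(i)$ equals $S^iV$ for $i \geq 0$, equals
$(-1)^{n-1}S^{-i-n}V^\vee \otimes \det V^\vee$ for $i \leq -n$, and vanishes otherwise.
This is the coefficient of $z^{-i}$ in $\we(-V/z)|_{\infty-0}$. In general, pushing from
$\BP(E)$ to $\BP(V)$ multiplies by the Koszul class $\we(W \otimes \CO(-1))$, which the
delta function turns into the Laurent polynomial $\we(W/z)$.
\end{proof}

\begin{proposition}
\label{prop:zeta}
Formula \eqref{eqn:zeta} holds.
\end{proposition}

\begin{proof}
Let $E = \BD I_\Delta$ on $S \times S$, where $I_\Delta$ is the ideal of the diagonal.
Dualizing $I_\Delta \to \CO \to \CO_\Delta$ gives $[E] = [\CO_\Delta] - q$ and
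$H^0(E) = \CO_\Delta$. Locally $E = [\CO^2 \to \CO]$, where the map is given by the
equations of $\Delta$. Hence $\BP(E) = \Delta$, with trivial $\CO(1)$.

By \eqref{eqn:push} with $z = 1/x$, the expansion of $\we(-xE) = (1-qx)\zeta(x)$ at
$x=0$, minus its expansion at $x = \infty$, is $[\CO_\Delta]\delta(x)$. Since $E$ has
rank $-1$, the expansion at $\infty$ contains no $x^n$ with $n \geq 2$. The expansion at
$0$ begins with $1 + [E]x$, so it is:
$$
(1-qx)\zeta(x) = 1 - qx + [\CO_\Delta](x + x^2 + x^3 + \dots)
$$
Dividing by $1-qx$ gives \eqref{eqn:zeta}.
\end{proof}

The next statement is standard, and part (a) is the $K$--theoretic form of the method of
envelopes (\cite{F}, Section 18.3). We state it for quasi-projective schemes. It carries
over to the stacks of Subsection \ref{sub:t} by adjoining $t^{\pm 1}$.

\begin{proposition}
\label{prop:standard}
(a) Let $g : D \to Y$ be proper, and suppose that every point of $g(D)$ has a preimage
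with the same residue field. Then any class in $K_Y$ which vanishes outside $g(D)$ lies
in $g_*K_D$.

(b) Let $\pi : Y \to X$ be a tower of projective bundles. Then the map:
$$
K_Y \longrightarrow \mathrm{Hom}_{R_X}(R_Y,K_X), \qquad
\eta \mapsto \big( G \mapsto \pi_*(G \cdot \eta) \big)
$$
is bijective, and $R_Y$ is generated over $R_X$ by the tautological line bundles.
\end{proposition}

\begin{proof}
(a) By excision, it is enough to treat $[\CO_Z]$ for a subvariety $Z \subset g(D)$. The
closure $Z'$ of a lift of the generic point of $Z$ maps birationally onto $Z$. So
$[\CO_Z] - g_*[\CO_{Z'}]$ is a combination of subvarieties of $Z$ of smaller dimension,
and we conclude by induction.

(b) Suppose that $Y = \BP(V)$, with $\rk V = n$. The projective bundle theorem
(\cite{Q}, Sections 7 and 8) states that:
$$
R_Y = R_X[z^{\pm 1}] \big/ \big( z^n \we(V/z) \big), \qquad
K_Y = \bigoplus_{i=0}^{n-1} z^{-i} \cdot \pi^*K_X
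$$
where $z = \CO(1)$ and $\pi^*$ is injective. The matrix
$(\pi_* z^{j-i})_{0 \leq i,j < n}$ is unitriangular by \eqref{eqn:push}, which proves
the claim in this case. For a tower $Y \to Y' \to X$, use induction and the adjunction
$\mathrm{Hom}_{R_{Y'}}(R_Y, \mathrm{Hom}_{R_X}(R_{Y'},K_X)) = \mathrm{Hom}_{R_X}(R_Y,K_X)$.
\end{proof}

\end{document}
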